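\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{slashed}

\begin{document}

\title{The complete gauge and gaugino two-loop contribution to the fermion electric dipole moments\\
in R-parity violating supersymmetric models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate all two-loop contributions to the electric and chromo-electric dipole moments
(EDM and cEDM) of a light fermion which carry the same pair of R-parity violating couplings as the
Barr-Zee diagram, for arbitrary superpartner masses well above the weak scale.
Chargino exchange, lepton-higgsino mixing and an $F$-term tadpole, which are absent from earlier
formulae, enter at the same order as the known diagrams and grow with $\tan\beta$.
For a degenerate spectrum at 1 TeV without neutrino-gaugino mass mixing, the bottom loop contribution
to the down quark EDM is about 6 (20) times the sum of the Barr-Zee diagrams at $\tan\beta=10$ (40).
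Lepton loops are found to induce a quark cEDM.
\end{abstract}

\maketitle

Supersymmetry protects the weak scale against large radiative corrections, but it does not by itself
conserve lepton number. The supersymmetric standard model therefore admits R-parity violating (RPV)
couplings, whose magnitudes and phases have to be restricted by experiment \cite{barbier}.

The phases are probed most sharply by electric dipole moments (EDMs), for which the standard model
background is negligible \cite{pospelov}. The present limit for the electron,
$|d_e|<4.1\times10^{-30}\,e$ cm \cite{roussy}, reaches two-loop effects of particles in the TeV range.

Trilinear RPV couplings first generate a fermion EDM at two loops \cite{godbole}, and the diagram of the
Barr-Zee type \cite{barrzee} was identified as the leading one in Ref.~\cite{chang}.
Yamanaka, Sato and Kubota obtained its correct value for photon and gluon exchange \cite{ysk}.
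Sfermion loops \cite{sfermion} and $W$ and $Z$ exchange \cite{weak} were added later.
Yamanaka also evaluated ``rainbow'' diagrams with a neutrino and a neutral gaugino \cite{rainbow},
leaving out charginos, higgsinos and the mass insertion on the inner fermion.
The most recent calculation known to us, by Altmannshofer, Dev, Soni and Xu \cite{adsx}, confirms the
Barr-Zee diagrams and defers the gaugino diagrams and the soft RPV couplings to future work.
In this paper we classify and evaluate all two-loop diagrams with the coupling structure of
Ref.~\cite{ysk}. We will show that the missing ones can exceed the Barr-Zee contribution by an order of magnitude.

We denote by $F,F^c$ the doublet and singlet superfields of the external charged lepton or down-type quark
(generation $k$), and by $f,f^c$ those of a different charged lepton or down-type quark (generation $j$).
With $L\equiv L_i$, the relevant superpotential is
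\begin{equation}
W=\epsilon_{ab}\left[\tilde\lambda\,L^aF^bF^c+(\hat\lambda L^a+yH_d^a)f^bf^c+\mu H_u^aH_d^b\right].
\label{eq:W}
\end{equation}
As in Ref.~\cite{ysk}, $\tilde\lambda\equiv\tilde\lambda_{ikk}$ and $\hat\lambda\equiv\hat\lambda_{ijj}$
stand for $\lambda$ in the case of leptons and for $\lambda'$ in the case of quarks.
The soft terms include scalar masses, gaugino masses $M_V$, and the potential
$\epsilon_{ab}(\hat\lambda\hat A\tilde L^a+yA_fH_d^a)\tilde f^b\tilde f^c+{\rm h.c.}$
The parameters $\mu$, $M_V$, $A_f$ and $\hat A$ may be complex.
We use the basis in which $\langle\tilde\nu_i\rangle=0$, loop corrections included, and define
\begin{equation}
m_f=yv_d>0,\qquad {\cal A}_f=A_f-\mu^*\tan\beta,\qquad \kappa=\frac{n_c\hat\lambda^*}{16\pi^2},
\end{equation}
where $n_c$ is the number of colors of $f$.
The coefficient of $\tilde f\tilde f^c$ in the potential is $m_f{\cal A}_f$.

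Two approximations are made. We neglect generation mixing and the Yukawa couplings of the external
multiplet. We also expand loops containing sfermions $\tilde f$ or gauginos to first order in the Higgs
expectation values. The relative error of this expansion is of order $v^2/M^2$ and $|m_f{\cal A}_f|^2/M^4$, up to
logarithms, where $M$ is the superpartner mass scale.

Our convention for the EDM is
\begin{equation}
{\cal L}_{\rm EDM}=-\frac i2 d_F\bar F\gamma_5\sigma^{\mu\nu}F\,F_{\mu\nu},\qquad
D_\mu=\partial_\mu-iQeA_\mu .
\end{equation}

We first list the diagrams proportional to $\tilde\lambda\hat\lambda^*$, keeping the auxiliary fields in the
Lagrangian. The flavors of $F$ and $f$ are conserved, and that of $L$ changes only at RPV vertices.
Every diagram thus has an open $F$ line, which must carry $\tilde\lambda$ in order to flip its chirality,
a closed $f$ loop carrying $\hat\lambda^*$, and an $L$ line between these two vertices.
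If the $f$ loop is shrunk to a point, one loop remains.
When this loop contains no propagator of the open line, the amplitude is $\bar FP_LF$ times a scalar and has no
dipole part. Otherwise the loop leaves the open line at two vertices, and there are three possibilities.
\begin{itemize}
\item[(A)] Both vertices carry gauge couplings, and the $L$ line ends in a tadpole.
Since $\langle\tilde\nu_i\rangle=0$, this line is the auxiliary component of $L$.
It couples to $\tilde F\tilde F^c$, so the loop is closed by a gaugino.
\item[(B)] The $\tilde\lambda$ vertex emits the scalar $\tilde L$, and the other vertex emits a gauge boson.
These are the Barr-Zee diagrams.
\item[(C)] The $\tilde\lambda$ vertex emits the lepton $L$, and the other vertex emits a gaugino $\chi$.
\end{itemize}
The soft partner of $\tilde\lambda$ could occur only in (A), multiplied by $\langle\tilde\nu_i\rangle$, and drops out.
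We therefore need one tadpole and the two mixed propagators $\langle\tilde LA_\mu\rangle$ and
$\langle L\bar\chi\rangle$, each at one loop.
Insertions of the type (C) have been studied for the muon magnetic moment with conserved R-parity in Ref.~\cite{fargnoli}.

To account for all attachments of the external photon at once, we work in a constant background field
${\cal F}_{\mu\nu}=eF_{\mu\nu}$ \cite{schwinger}, to first order.
We use Euclidean space with weight $\exp(-\int{\cal L}_E)$ and Hermitian $\gamma$ matrices.
For a field of charge $q$, let $\Pi_\mu=-iD_\mu$ and $P=\gamma_\mu\Pi_\mu$. Then
\begin{equation}
[\Pi_\mu,\Pi_\nu]=iq{\cal F}_{\mu\nu},\qquad P^2=\Pi^2+qS,\qquad
S=\frac i2\gamma_\mu\gamma_\nu{\cal F}_{\mu\nu},
\end{equation}
and a fermion propagator is $(-iP+m^*P_L+mP_R)/(P^2+|m|^2)$.
In Minkowski space $S$ becomes $-\frac e2\sigma^{\mu\nu}F_{\mu\nu}$, so that
\begin{equation}
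{\cal L}_E=C\,\bar FSP_LF+{\rm h.c.}\qquad\hbox{gives}\qquad d_F=e\,{\rm Im}\,C .
\label{eq:C}
\end{equation}
Only one duality component of the field appears in $SP_L$. We may thus choose the field such that $SP_R=0$,
a simplification familiar from instanton backgrounds \cite{brown}.

Any gauge covariant kernel is the Schwinger phase times a function of $x-y$, whose Fourier transform we
call its symbol. For lines joining the same two points the phases multiply, so their charges add and their
symbols are convoluted. The product of two operators with symbols $a_1,a_2$ has the symbol
$a_1a_2+\frac i2q{\cal F}_{\mu\nu}\partial_\mu a_1\partial_\nu a_2$.
With $w_\mu(p)=ip_\alpha{\cal F}_{\alpha\mu}$, and a prime for $d/dp^2$, this gives for any function $\varphi$
\begin{gather}
\varphi(\Pi^2)\to\varphi,\qquad
\varphi(\Pi^2)\Pi_\mu\to p_\mu\varphi+qw_\mu\varphi',\qquad
\Pi_\mu\varphi(\Pi^2)\to p_\mu\varphi-qw_\mu\varphi',\nonumber\\
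\varphi(P^2)\to\varphi+q\varphi'S,\qquad
P\varphi(P^2)\to\slashed p\,\varphi+\frac q2\varphi'\{\slashed p,S\}.
\label{eq:symbols}
\end{gather}

The couplings of the exchanged gauge boson or gaugino $V$ are listed in Table~\ref{tab:couplings}.
We let $X$ run over $f,f^c$, with $X'$ the other member of the pair, and $\Phi$ over $F,F^c$.
The gauge vertex of a left-handed fermion is $-ig_VT\gamma_\mu P_L$, and the gaugino vertex is $\sqrt2g_VTP_L$ plus its conjugate.
The generator $T$ takes the values $t_X$, $u_\Phi$ and $t_H$ on $X$, $\Phi$ and $\langle H_d\rangle$.
The charge of $X$ at the $\hat\lambda^*$ vertex is $q_f=Q_f-q_L$ or $q_{f^c}=-Q_f$.
Gauge invariance of Eq.~(\ref{eq:W}) is expressed by
\begin{equation}
t_f+t_{f^c}=u_F+u_{F^c}=-t_H,\qquad q_f+q_{f^c}=-q_L .
\label{eq:sum}
\end{equation}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$V$ & $g_V$ & $u_F$ & $u_{F^c}$ & $t_f$ & $t_{f^c}$ & $q_L$\\ \hline
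$\gamma$ & $e$ & $Q_F$ & $-Q_F$ & $Q_f$ & $-Q_f$ & 0\\
$Z$ & $\sqrt{g_1^2+g_2^2}$ & $-\frac12-Q_Fs_W^2$ & $Q_Fs_W^2$ & $-\frac12-Q_fs_W^2$ & $Q_fs_W^2$ & 0\\
$W^\pm,\ \tilde W^\pm$ & $g_2$ & $-1/\sqrt2$ & 0 & $-1/\sqrt2$ & 0 & $-1$\\
$\tilde W^0$ & $g_2$ & $-\frac12$ & 0 & $-\frac12$ & 0 & 0\\
$\tilde B$ & $g_1$ & $Q_F+\frac12$ & $-Q_F$ & $Q_f+\frac12$ & $-Q_f$ & 0
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:couplings}
Couplings of the exchanged field, with $g_1=e/c_W$ and $g_2=e/s_W$. The last column is the charge of the
accompanying component of $L$. The sign from $\epsilon_{ab}$ is included in $u_F$ and $t_f$.}
\end{table}

We now evaluate the inner loops. Put $s=p^2$, $G_1=1/[(p+l)^2+m_1^2]$ and $G_2=1/(l^2+m_2^2)$.
After $\overline{\rm DR}$ subtraction at the scale $\Lambda$,
\begin{equation}
16\pi^2\!\int\!\frac{d^4l}{(2\pi)^4}\left\{G_1G_2,\ l_\mu G_1G_2,\ l_\mu G_1G_2^2,\ (p+l)_\mu G_1^2G_2\right\}
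=\left\{B,\ -p_\mu b,\ -p_\mu c,\ p_\mu c\right\},
\label{eq:ints}
\end{equation}
where
\begin{equation}
\{B,b\}=-\int_0^1\!dx\,\{1,x\}\ln\frac{\Delta}{\Lambda^2},\qquad c=-B',\qquad
\Delta=xm_1^2+(1-x)m_2^2+x(1-x)s .
\end{equation}
The explicit field dependence of every inner loop will be given by the single function
\begin{equation}
E_X(m_1,m_2)=q_Xc-q_Lb'=\int_0^1\!dx\,\frac{x(1-x)(q_X+xq_L)}{\Delta}.
\label{eq:E}
\end{equation}
A left-right insertion turns a sfermion propagator $G$ into $m_f{\cal A}_f\,\delta_fG$, with
\begin{equation}
\delta_f\varphi(\cdot)=\frac{\varphi(m_{\tilde f})-\varphi(m_{\tilde f^c})}{m_{\tilde f}^2-m_{\tilde f^c}^2}.
\end{equation}
We define $\delta_F$ in the same way.

In class (A), the potential $|\tilde\lambda\tilde F\tilde F^c+\hat\lambda\tilde f\tilde f^c|^2$ gives
$\tilde F\tilde F^c$ the coefficient
\begin{equation}
\delta m^2=\tilde\lambda\hat\lambda^*\langle\tilde f^*\tilde f^{c*}\rangle
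=-\tilde\lambda\kappa m_f{\cal A}_fB_0,\qquad
B_0=B(m_{\tilde f},m_{\tilde f^c})\big|_{s=0}.
\label{eq:tadpole}
\end{equation}

In class (B) we use the background $R_\xi$ gauge, in which scalars and vectors do not mix at tree level.
Only the irreducible term $\tilde L^*\Gamma_\mu A_\mu$ of ${\cal L}_E$ is then needed.
Let the gauge boson couple to the fermion $X$. The projectors select the mass term on line 1 and the
kinetic term on line 2, which has the charge $q_X$.
From Eq.~(\ref{eq:symbols}) and ${\rm Tr}(S\slashed l\gamma_\mu)=-4w_\mu(l)$ we obtain
\begin{align}
\Gamma_\mu^{X}&=-n_c\hat\lambda^*g_Vt_Xm_f\int\!\frac{d^4l}{(2\pi)^4}\,G_1\,
{\rm Tr}\Big[\gamma_\mu P_L\Big(\slashed lG_2-\frac{q_X}2S\slashed lG_2^2\Big)\Big]
=2\kappa g_Vt_Xm_f\,[\,p_\mu b+q_Xw_\mu c\,]\nonumber\\
&=2\kappa g_Vt_Xm_f\,[\,b(\Pi^2)\Pi_\mu+w_\mu E_X\,].
\label{eq:Gf}
\end{align}
In the last line the first term is an operator acting on a field of charge $q_L$.
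The sfermion loop with the vertex $\hat\lambda^*m_f\tilde L^*\tilde X^*\tilde X$ gives
\begin{align}
\Gamma_\mu^{\tilde X}&=n_c\hat\lambda^*g_Vt_Xm_f\int\!\frac{d^4l}{(2\pi)^4}
\left[(p+2l)_\mu G_1G_2-(q_X+q_L)w_\mu(p+l)G_1^2G_2+q_Xw_\mu(l)G_1G_2^2\right]\nonumber\\
&=\kappa g_Vt_Xm_f\,[\,p_\mu(B-2b)-(2q_X+q_L)w_\mu c\,]
=\kappa g_Vt_Xm_f\,[\,(B-2b)(\Pi^2)\Pi_\mu-2w_\mu E_X\,].
\label{eq:Gs}
\end{align}
The loop with the soft vertex $\hat\lambda^*\hat A^*$ has the same form, with a left-right insertion on line 1.
Apart from terms $\varphi(\Pi^2)\Pi_\mu$, the sum is
$\Gamma_\mu=2\kappa g_Vm_fw_\mu\sum_Xt_X{\cal E}_X$, where
\begin{equation}
{\cal E}_X=E_X(m_f,m_X)-E_X(m_{\tilde X},m_{\tilde X})-\hat A^*{\cal A}_f\,\delta_fE_X(\cdot,m_{\tilde X}).
\label{eq:calE}
\end{equation}
Here $m_X=m_f$ for neutral exchange. For $W$ exchange it is the mass $m_{f'}$ of the doublet partner of $f$.

In class (C) the inner loop has one fermion and one sfermion.
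The kinetic term of the fermion $X^\dagger$, whose charge is $-q_X$, convoluted with a scalar propagator is
\begin{equation}
\frac{-i}{16\pi^2}\,\slashed p\Big[b+\frac{q_X}2cS\Big]P_L
=\frac{-i}{16\pi^2}\,P\Big[b(P^2)+\frac12E_XS\Big]P_L .
\end{equation}
The mass term stands next to the projector $P_R$ of the $\hat\lambda^*$ vertex, and so has no $S$ term.
To first order in $v$ there are three ways to connect the lepton to the gaugino.
The loop mixes them directly through a mass insertion on the fermion ($\Sigma_1$) or on the sfermion ($\Sigma_2$),
or it mixes the lepton with the higgsino without any insertion ($\Sigma_3$).
In ${\cal L}_E=\bar L(\Sigma_1+\Sigma_2)\chi+\bar L\Sigma_3\tilde H_d$ they read
\begin{align}
\Sigma_1&=-\sqrt2\,\kappa g_Vm_f\sum_Xt_XB(m_{\tilde X},0)P_R,\label{eq:S1}\\
\Sigma_2&=iP\,\sqrt2\,\kappa g_Vm_f{\cal A}_f\sum_Xt_X\,\delta_f\Big[b(\cdot,0)+\frac12E_X(\cdot,0)S\Big]P_L,\\
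\Sigma_3&=iP\,\kappa y\sum_X\Big[b(m_{\tilde X'},0)+\frac12E_X(m_{\tilde X'},0)S\Big]P_L,\label{eq:S3}
\end{align}
with $s=P^2$ in all functions. The tree-level mixing masses $\sqrt2g_Vt_Hv_{d}$ and $\sqrt2g_Vt_Hv_{u}$ give,
between two projectors $P_L$,
\begin{equation}
\langle\tilde H_d\bar\chi\rangle=\frac{\sqrt2g_Vt_Hv_d\,h(P^2)}{P^2+|M_V|^2},\qquad
h(s)=\frac{s-\mu^*M_V^*\tan\beta}{s+|\mu|^2}.
\end{equation}
The propagator $(iP)^{-1}$ of the lepton cancels in all three terms, and we are left with
\begin{equation}
\langle L\bar\chi\rangle=-\frac1{iP}\left[\frac{\Sigma_1(-iP)+\Sigma_2M_V^*}{P^2+|M_V|^2}
+\Sigma_3\langle\tilde H_d\bar\chi\rangle\right]
=-\sqrt2\,\kappa g_Vm_f\,\frac{N_0(P^2)+N_1(P^2)S}{P^2+|M_V|^2},
\label{eq:Lchi}
\end{equation}
where
\begin{align}
N_0&=\sum_X\left[t_XB(m_{\tilde X},0)+t_XM_V^*{\cal A}_f\,\delta_fb(\cdot,0)+t_Hh\,b(m_{\tilde X'},0)\right],
\label{eq:N0}\\
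N_1&=\frac12\sum_X\left[t_XM_V^*{\cal A}_f\,\delta_fE_X(\cdot,0)+t_Hh\,E_X(m_{\tilde X'},0)\right].
\label{eq:N1}
\end{align}

These inner loops require renormalization.
By Eq.~(\ref{eq:sum}), the $\ln\Lambda^2$ terms of Eqs.~(\ref{eq:Gf}), (\ref{eq:S1}) and (\ref{eq:S3}), and of the $\mu^*$ part of
Eq.~(\ref{eq:tadpole}), are the components of one K\"ahler term, $\kappa y\ln\Lambda^2\,L^\dagger H_d$.
A single counterterm removes all four divergences.
The $A_f$ part of Eq.~(\ref{eq:tadpole}) renormalizes the soft term $a_FH_d\tilde F\tilde F^c$.
To restore canonical kinetic terms while keeping $\langle\tilde\nu_i\rangle=0$, one shifts $H_d$ by a
multiple of $L$, which produces the bilinear term $\mu_i\epsilon_{ab}H_u^aL^b$.
This is the known fact that $\mu_i=0$ can hold at only one scale \cite{running}.
Conversely, $\mu_i$ is equivalent to the K\"ahler term $-(\mu_i/\mu)^*L^\dagger H_d$.
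The one-loop EDM due to $\mu_i$ \cite{choi,keum} and $a_F$ is therefore included by the replacement
\begin{equation}
\ln\Lambda^2\to\ln\Lambda^2-\frac{\mu_i^*(\Lambda)}{\kappa y\mu^*},
\label{eq:shift}
\end{equation}
except in $A_fB_0$, where one subtracts $a_F(\Lambda)/(\tilde\lambda\kappa yA_f)$ from $\ln\Lambda^2$ instead.
Both combinations are independent of $\Lambda$.
Of the two soft bilinear RPV terms, one is fixed by $\langle\tilde\nu_i\rangle=0$.
The other mixes $\tilde L$ with Higgs bosons, which do not couple to the open line.

We next close the second loop. In class (B), the terms $\varphi(\Pi^2)\Pi_\mu$ do not contribute.
Indeed, $\Pi_\mu$ acting on the vector propagator gives $\xi(\Pi^2+\xi m_V^2)^{-1}\Pi_\nu$.
These terms, like the $\xi$ dependent part of the propagator, thus contain the covariant divergence of the current
of the open line. For an on-shell external fermion the divergence cancels the internal fermion propagator.
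What remains is $\bar FP_LF$ times a Lorentz scalar built from ${\cal F}_{\mu\nu}$ alone, which has no linear term.
The result is hence independent of $\xi$.
The rest of $\Gamma_\mu$ is already linear in the field, so we may use free propagators and zero external momentum.
Since $\slashed p\slashed w/p^2$ averages to $S/2$, the kernel for emission of the gauge boson from $\Phi$ is
\begin{equation}
\tilde\lambda g_Vu_\Phi\int\!\frac{d^4p}{(2\pi)^4}
\frac{\slashed p\gamma_\mu\Gamma_\mu\,P_L}{s(s+m_{\tilde L}^2)(s+m_V^2)}
=\frac{\tilde\lambda\kappa m_f}{16\pi^2}\,g_V^2u_\Phi\,SP_L\int_0^\infty\!
\frac{s\,ds\,\sum_Xt_X{\cal E}_X}{(s+m_{\tilde L}^2)(s+m_V^2)}.
\label{eq:outerB}
\end{equation}
The tensor bilinear is odd under interchange of $F$ and $F^c$, so kernels enter $C$ with the signs
$\eta_F=1$ and $\eta_{F^c}=-1$.

In classes (A) and (C), a fermionic kernel $R(P^2)+R_1S$ of charge $q'$ runs parallel to a scalar of mass $m$,
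the total charge being $q$. The symbol of this loop is
\begin{equation}
\int\!\frac{d^4l}{(2\pi)^4}\,\frac{R(l^2)+[q'R'(l^2)+R_1(l^2)]S}{(p-l)^2+m^2}\equiv J_0(p^2)+J_1(p^2)S .
\end{equation}
On the external fermion $P^2=0$, that is $\Pi^2=-qS$. The coefficient of $S$ is then $J_1(0)-qJ_0'(0)$.
The angular average of the scalar propagator contains the term $-p^2m^2/(l^2+m^2)^3$.
Using this, and integrating $R'$ by parts, we find
\begin{equation}
J_1(0)-qJ_0'(0)=\frac1{16\pi^2}\int_0^\infty\!ds\left[R\,\omega(m;q,q')+\frac{sR_1}{s+m^2}\right],\qquad
\omega(m;q,q')=\frac{q\,m^2s}{(s+m^2)^3}-\frac{q'm^2}{(s+m^2)^2}.
\label{eq:outerC}
\end{equation}
For class (C) the kernel is $-\sqrt2g_Vu_\Phi\tilde\lambda\langle L\bar\chi\rangle$, with
$m=m_{\tilde\Phi}$, $q=\eta_\Phi Q_F$ and $q'=q_L$.
For class (A) it is $-2g_V^2u_Fu_{F^c}\,\delta m^2M_V^*/(P^2+|M_V|^2)$, with $\delta_F$ acting on the scalar mass.

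Adding the three classes, we arrive at the total EDM
\begin{equation}
d_F=\frac{e\,n_cm_f}{(16\pi^2)^2}\,{\rm Im}\big[\tilde\lambda_{ikk}\hat\lambda_{ijj}^*\,K\big],\qquad K=K_A+K_B+K_C,
\label{eq:main}
\end{equation}
with
\begin{align}
K_A&=2{\cal A}_fB_0\sum_{V=\tilde B,\tilde g}g_V^2u_Fu_{F^c}M_V^*\int_0^\infty\!ds\,
\frac{\delta_F\,\omega(\cdot\,;Q_F,0)}{s+|M_V|^2},
\label{eq:KA}\\
K_B&=\sum_{V=\gamma,Z,W}g_V^2(u_F-u_{F^c})\int_0^\infty\!ds\,
\frac{s\sum_Xt_X{\cal E}_X}{(s+m_{\tilde L}^2)(s+m_V^2)},
\label{eq:KB}\\
K_C&=2\sum_{V=\tilde B,\tilde W^0,\tilde W^\pm}g_V^2\sum_\Phi\eta_\Phi u_\Phi\int_0^\infty\!\frac{ds}{s+|M_V|^2}
\left[N_0\,\omega(m_{\tilde\Phi};\eta_\Phi Q_F,q_L)+\frac{sN_1}{s+m_{\tilde\Phi}^2}\right].
\label{eq:KC}
\end{align}
Each row of Table~\ref{tab:couplings} is counted once.
For the gluino $g_V=g_s$ and $u_Fu_{F^c}=-C_F$, where $C_F=4/3$ for a quark and $C_F=0$ for a lepton.
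Gluons and gluinos drop out of $K_B$ and $K_C$ by the color trace. All the integrals converge.
The earlier two-loop results \cite{ysk,sfermion,weak,rainbow,adsx} concern $K_B$ at $\hat A=0$, and the
terms of $K_C$ proportional to ${\cal A}_f$ for neutral gauginos.
To our knowledge the other two-loop terms are new. They are $K_A$, the $\hat A$ term, the whole chargino contribution,
and the terms from $\Sigma_1$ and $\Sigma_3$.

Equation (\ref{eq:main}) can be tested in several limits. For photon exchange with a fermion loop,
\begin{equation}
K_B=4e^2Q_FQ_f^2\int_0^\infty\!\frac{c(m_f,m_f)\,ds}{s+m_{\tilde L}^2}
=4e^2Q_FQ_f^2\,\frac{g(\tau)-f(\tau)}{m_f^2},\qquad
g(\tau)-f(\tau)=\tau\!\int_0^1\!\frac{x(1-x)\,dx}{x(1-x)-\tau}\ln\frac{x(1-x)}{\tau},
\label{eq:photon}
\end{equation}
where $\tau=m_f^2/m_{\tilde L}^2$ and $f,g$ are the functions of Barr and Zee.
This is the formula of Ref.~\cite{ysk}, including its sign.
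The $Z$ and $W$ terms reproduce the fermion and sfermion loops of Ref.~\cite{weak}.
For massless loop fermions, $E_X=(q_X+q_L/2)/s$, and the coefficient of $\ln m_{\tilde L}^2$ in $m_{\tilde L}^2K_B$ is
\begin{equation}
G=g_1^2Q_f\left(2Q_F+\tfrac12\right)\left(2Q_f+\tfrac12\right)+\tfrac14g_2^2(3Q_f+1).
\end{equation}
For the electron, $n_cG$ equals $-g_1^2/4$ for a quark loop and $-(2g_2^2+9g_1^2)/4$ for a lepton loop.
These are the coefficients of the two-loop logarithms in Eq.~(2.26) of Ref.~\cite{panico}.
Finally, dipole moments must vanish for unbroken supersymmetry \cite{ferrara}.
When $\mu$ and the soft terms are removed, we have $K_A=0$, ${\cal E}_X=0$, $h=1$ and $B=2b$.
Then $N_0=(t_f+t_{f^c}+t_H)B$ and $N_1=t_H(q_f+q_{f^c}+q_L)/2s$, and both vanish at every $s$ by Eq.~(\ref{eq:sum}).
The last two cancellations take place among the new terms.

To see the size of the effect, let all soft scalar and gaugino masses equal $M>0$, and take $\mu=\pm M$ and $A_f=\hat A=a_F=0$.
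We write $t_\beta=(\mu/M)\tan\beta$ and
\begin{equation}
\rho=1+\ln\frac{\Lambda^2}{M^2}-\frac{\mu_i^*(\Lambda)}{\kappa y\mu}.
\end{equation}
This parameter has a meaning independent of the subtraction scheme.
The neutrino-gaugino mixing mass at zero momentum is $\Sigma_1(0)=\sqrt2g_Vt_H\kappa m_f\rho\,P_R$, so that
neutralino exchange gives the neutrino a mass $(g_1^2+g_2^2)|\kappa m_f\rho|^2/2M$.
Thus $\rho=0$ expresses the absence of bilinear mixing as a physical condition, while $\rho=1$ corresponds to $\mu_i(M)=0$.

In units $M=1$, and with $\ell=\ln(1+s)$, we have $B_0=\rho-1$, and the functions in
Eqs.~(\ref{eq:N0}) and (\ref{eq:N1}) become
\begin{gather}
B=\rho+1-\frac{(1+s)\ell}{s},\qquad
2b=\rho+1+\frac1s-\frac{(1+s)^2\ell}{s^2},\qquad
\delta_fb=\frac1s-\frac{(1+s)\ell}{s^2},\nonumber\\
\delta_fE_X=-q_Xc_0-q_Lc_1,\qquad \sum_XE_X=-q_Lc_1,\qquad
c_0=\frac{\ell}{s^2}-\frac1{s(1+s)},\qquad c_1=\frac{(s+2)\ell}{s^3}-\frac2{s^2}.
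\end{gather}
With $h=(s-t_\beta)/(1+s)$ and $M_V^*{\cal A}_f=-t_\beta$, the logarithms cancel in $N_0$:
\begin{equation}
N_0=-\frac{t_H(1+t_\beta)\rho}{1+s},\qquad
2N_1=t_\beta c_0\sum_Xt_Xq_X-(1+t_\beta)\,t_Hq_L\frac{s\,c_1}{1+s}.
\end{equation}
From $\int_0^\infty ds\,\ell/[s(1+s)^n]=\pi^2/6-\sum_{r=1}^{n-1}r^{-2}$ and elementary integrals we get
\begin{gather}
\int_0^\infty\!\frac{s\,c_0\,ds}{(1+s)^2}=\frac{\pi^2}6-\frac32,\qquad
\int_0^\infty\!\frac{s^2c_1\,ds}{(1+s)^3}=\frac{\pi^2}3-\frac{13}4,\nonumber\\
\int_0^\infty\!\frac{\omega\,ds}{(1+s)^2}=\frac q{12}-\frac{q'}3,\qquad
\int_0^\infty\!\frac{\delta_F\omega\,ds}{1+s}=-\frac q{12}+\frac{q'}6 .
\end{gather}
The sums over Table~\ref{tab:couplings} then yield the closed form
\begin{align}
M^2K={}&k_{\rm BZ}+t_\beta\Big(G+\frac{g_2^2}4\Big)\Big(\frac{\pi^2}6-\frac32\Big)
-(1+t_\beta)\frac{g_2^2}2\Big(\frac{\pi^2}3-\frac{13}4\Big)\nonumber\\
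&+(1+t_\beta)\rho\,\frac{Q_F(g_1^2+3g_2^2)+8g_2^2}{24}
+t_\beta(1-\rho)\frac{Q_F}6\left[g_1^2Q_F\big(Q_F+\tfrac12\big)+C_Fg_s^2\right].
\label{eq:closed}
\end{align}
Here $k_{\rm BZ}=M^2K_B$ is the sum of all Barr-Zee diagrams. For $m_f\ll m_W$ it is
\begin{align}
k_{\rm BZ}={}&4e^2Q_FQ_f^2\Big(\ln\frac{M^2}{m_f^2}-2\Big)
+(g_1^2+g_2^2)Q_f\big(\tfrac12+2Q_Fs_W^2\big)\big(\tfrac12+2Q_fs_W^2\big)U(m_Z^2,0)\nonumber\\
&+\frac{g_2^2}2\int_0^1\!dx\,(Q_f+1-x)\,U(m_W^2,m_{f'}^2/x)-G\,[g(1)-f(1)],
\end{align}
where $U(a_1,a_2)=M^2\int_0^\infty s\,ds/[(s+a_1)(s+a_2)(s+M^2)]$ and $g(1)-f(1)\approx0.344$.
For $M=1$ TeV the $x$ integral equals $-2.54$ for the tau loop and $0.26$ for the bottom loop.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$F$ & $f$ & photon only \cite{ysk} & $k_{\rm BZ}$ & $k_0$ & $k_1$ & $k_2$ & $k_3$\\ \hline
$e$ & $\tau$ & $-3.91$ & $-4.26$ & $-4.27$ & $-0.071$ & $0.078$ & $0.088$\\
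$e$ & $b$    & $-0.36$ & $-0.32$ & $-0.33$ & $-0.005$ & $0.078$ & $0.088$\\
$d$ & $\tau$ & $-1.30$ & $-1.77$ & $-1.77$ & $-0.119$ & $0.115$ & $0.207$\\
$d$ & $b$    & $-0.12$ & $-0.17$ & $-0.18$ & $-0.086$ & $0.115$ & $0.207$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:numbers}
Equation (\ref{eq:closed}) written as $M^2K=k_0+k_1t_\beta+\rho\,(k_2+k_3t_\beta)$, for $M=1$ TeV.
We use $\alpha_{\rm em}=1/137$, $s_W^2=0.23$, $\alpha_s=0.10$, and
$(m_\tau,m_b,m_W,m_Z,m_t)=(1.78,\,4.2,\,80.4,\,91.2,\,173)$ GeV.
For ${\rm Im}(\tilde\lambda\hat\lambda^*)=10^{-5}$ and real $\rho$, one unit corresponds to
$1.41\times10^{-29}\,e$ cm for the tau loop and to $9.97\times10^{-29}\,e$ cm for the bottom loop.}
\end{table}

The coefficients are shown in Table~\ref{tab:numbers}.
At $\rho=0$, the bottom loop contribution to the down quark EDM has $M^2K=-1.04$ for $t_\beta=10$ and $-3.6$ for
$t_\beta=40$, against $-0.17$ from all Barr-Zee diagrams.
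At $\rho=1$, the bottom loop contribution to the electron EDM changes sign near $t_\beta=3$, and at $t_\beta=40$
its magnitude is nearly ten times the Barr-Zee value.
For a given loop fermion, the ratio $k_1/k_3$ differs between the electron and the down quark,
so no choice of the bilinear term removes the $\tan\beta$ enhancement from both.
For the purely leptonic couplings, with $\rho=0$ and no other source of CP violation, the limit of Ref.~\cite{roussy} gives
\begin{equation}
|{\rm Im}(\lambda_{211}\lambda_{233}^*)|<\frac{2.9\times10^{-6}}{|4.27+0.071\,t_\beta|}.
\end{equation}
This ranges from $4\times10^{-7}$ at $t_\beta=40$ to $2\times10^{-6}$ at $t_\beta=-40$.

The same derivation gives the cEDM of a down-type quark, defined by
${\cal L}_{\rm cEDM}=-\frac i2d_F^c\bar F\gamma_5\sigma^{\mu\nu}T_aF\,F^a_{\mu\nu}$.
We take the background along a diagonal color generator, so that the charges $q$ are its eigenvalues. Then
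\begin{equation}
d_F^c=\frac{g_sn_cm_f}{(16\pi^2)^2}\,{\rm Im}\big[\tilde\lambda_{ikk}\hat\lambda_{ijj}^*K^c\big],
\end{equation}
where $K^c$ follows from Eqs.~(\ref{eq:KA})--(\ref{eq:KC}) by three rules.
(i) For electroweak exchange, $L$ and $V$ are colorless and the trace of $q_X$ vanishes.
One sets $q_L=0$ and ${\cal E}_X=N_1=0$, and replaces $Q_F$ by 1 in the argument of $\omega$.
(ii) For the gluino in $K_A$ one uses $\omega(\cdot\,;1,9/8)$, because
$T_bT_bT_a-T_bT_aT_b=\frac98C_FT_a$.
(iii) For a quark loop, the gluon is added to $K_B$ and the gluino to $K_C$.
Since ${\rm Tr}\,T_a=0$ and ${\rm Tr}\,T_aT_b=\delta_{ab}/2$, they enter with $t_H=q_L=N_0=0$ and
$u_\Phi t_Xq_X\to\eta_\Phi/6$.

The gluon term with a fermion loop is the cEDM of Ref.~\cite{ysk}.
The gluino term of $K_C$ is $\frac13g_s^2M_3^*{\cal A}_f\sum_\Phi\delta_fI$, where $\delta_f$ acts on $m$ in
\begin{equation}
I=\int_0^\infty\!\frac{s\,c(m,0)\,ds}{(s+a_1)(s+a_2)}
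=\frac1{a_1-a_2}\left[\ln\frac{a_1}{a_2}+\frac{m^2}{a_2}{\rm Li}_2\Big(1-\frac{a_2}{m^2}\Big)
-\frac{m^2}{a_1}{\rm Li}_2\Big(1-\frac{a_1}{m^2}\Big)\right]-\frac{\pi^2m^2}{6a_1a_2},
\end{equation}
with $a_1=|M_3|^2$ and $a_2=m_{\tilde\Phi}^2$.
The function and its normalization agree with the gluino rainbow diagram of Ref.~\cite{rainbow}.
For the degenerate spectrum the total is
\begin{align}
M^2K^c={}&\frac23g_s^2\left[\ln\frac{M^2}{m_f^2}-2-g(1)+f(1)+t_\beta\Big(\frac{\pi^2}6-\frac32\Big)\right]\nonumber\\
&+(1+t_\beta)\rho\,\frac{g_1^2+3g_2^2}{24}-t_\beta(1-\rho)\Big(\frac{g_1^2}{108}+\frac{5g_s^2}{18}\Big),
\label{eq:closedc}
\end{align}
where the first line is present only for a quark loop.
By Eq.~(\ref{eq:shift}), the coefficients of $\rho\,t_\beta$ in Eqs.~(\ref{eq:closed}) and (\ref{eq:closedc})
must be those of the ordinary one-loop supersymmetric dipole moments.
Their magnitudes are $(5g_2^2+g_1^2)/24$ for the electron, and $\frac29|Q_F|g_s^2$ and $\frac5{18}g_s^2$ for the gluino
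parts of the quark EDM and cEDM, which are the known values \cite{pospelov}.

With the inputs of Table~\ref{tab:numbers} and $\rho=0$, the bottom loop gives $M^2K^c=7.21-0.229\,t_\beta$.
The gluonic Barr-Zee contribution is thus cancelled near $t_\beta=32$.
The tau loop gives $M^2K^c=-0.350\,t_\beta$. This is a cEDM proportional to
${\rm Im}(\lambda'_{i11}\lambda^*_{i33})$, to which no Barr-Zee diagram contributes.

In conclusion, Eqs.~(\ref{eq:main})--(\ref{eq:KC}) and their color analogue give the whole two-loop coefficient
of $\tilde\lambda_{ikk}\hat\lambda_{ijj}^*$ in the dipole moments of a light fermion, at leading order in $v/M$ and without generation mixing.
The Barr-Zee diagrams do not dominate it in general. The remaining diagrams grow with $\tan\beta$ and do not
depend on the mass of the sneutrino $\tilde\nu_i$.
Limits on trilinear RPV phases should therefore be quoted together with $\mu\tan\beta$ and a renormalization
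condition for the bilinear term.
Our result is of fixed order. It does not contain terms quartic in the RPV couplings, nor higher-loop effects such as
QCD running, $\tan\beta$ enhanced corrections to $y$, and the iterated operator mixing which was found to be large for the
bottom loop in Ref.~\cite{ardu}. These effects, and the tree-level four-fermion interactions, have to be added
when couplings involving quarks are compared with experiment.

\begin{thebibliography}{99}
\bibitem{barbier} R. Barbier {\it et al.}, Phys. Rep. {\bf 420}, 1 (2005).
\bibitem{pospelov} M. Pospelov and A. Ritz, Ann. Phys. {\bf 318}, 119 (2005).
\bibitem{roussy} T. S. Roussy {\it et al.}, Science {\bf 381}, 46 (2023).
\bibitem{godbole} R. M. Godbole, S. Pakvasa, S. D. Rindani and X. Tata, arXiv:hep-ph/9912315.
\bibitem{barrzee} S. M. Barr and A. Zee, Phys. Rev. Lett. {\bf 65}, 21 (1990).
\bibitem{chang} D. Chang, W.-F. Chang, M. Frank and W.-Y. Keung, Phys. Rev. D {\bf 62}, 095002 (2000).
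\bibitem{ysk} N. Yamanaka, T. Sato and T. Kubota, arXiv:1202.0106.
\bibitem{sfermion} N. Yamanaka, arXiv:1208.4521.
\bibitem{weak} N. Yamanaka, T. Sato and T. Kubota, arXiv:1212.6833.
\bibitem{rainbow} N. Yamanaka, arXiv:1212.5800.
\bibitem{adsx} W. Altmannshofer, P. S. B. Dev, A. Soni and F. Xu, arXiv:2507.23722.
\bibitem{fargnoli} H. Fargnoli, C. Gnendiger, S. Pa{\ss}ehr, D. St\"ockinger and H. St\"ockinger-Kim, arXiv:1311.1775.
\bibitem{schwinger} J. Schwinger, Phys. Rev. {\bf 82}, 664 (1951).
\bibitem{brown} L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D {\bf 17}, 1583 (1978).
\bibitem{running} B. de Carlos and P. L. White, Phys. Rev. D {\bf 54}, 3427 (1996);
E. Nardi, Phys. Rev. D {\bf 55}, 5772 (1997).
\bibitem{choi} K. Choi, E. J. Chun and K. Hwang, arXiv:hep-ph/0004101.
\bibitem{keum} Y.-Y. Keum and O. C. W. Kong, arXiv:hep-ph/0004110; arXiv:hep-ph/0101113.
\bibitem{panico} G. Panico, A. Pomarol and M. Riembau, arXiv:1810.09413.
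\bibitem{ferrara} S. Ferrara and E. Remiddi, Phys. Lett. B {\bf 53}, 347 (1974).
\bibitem{ardu} M. Ardu and N. Valori, arXiv:2503.21920.
\end{thebibliography}

\end{document}
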